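\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\val}{\operatorname{val}_p}
\newcommand{\ps}[1]{[\![ #1 ]\!]}
\newcommand{\ux}{\boldsymbol{x}}
\newcommand{\uz}{\boldsymbol{z}}

\title{Undecidable Arithmetic Attributes\\ of Diagonals and D-finite Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
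\maketitle

\begin{abstract}
We prove that the $p$-adic valuations of diagonals of rational functions
encode every recursively enumerable set. For each prime $p$, no algorithm
decides whether two binomial sums have the same $p$-adic valuations, or
whether the termwise quotient of two diagonals can be reduced modulo~$p$.
Both problems are decidable for hypergeometric series with rational
parameters. We deduce that it is undecidable whether a P-recursive sequence
of rational numbers contains an integer, even for one fixed recurrence.
\end{abstract}

\section{Introduction}

A series $\sum_n a_nx^n\in\Q\ps x$ is called a \emph{diagonal} if there is a
rational function, regular at the origin, with Taylor expansion
\[
\sum_{n_1,\ldots,n_d\ge0} r_{n_1,\ldots,n_d}\,x_1^{n_1}\cdots x_d^{n_d}
\in\Q\ps{x_1,\ldots,x_d},
\]
such that $a_n=r_{n,\ldots,n}$ for all $n$. Diagonals are \emph{D-finite};
equivalently, their coefficients are \emph{P-recursive}, \emph{i.e.}, they
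obey a linear recurrence with polynomial coefficients. Bostan, Lairez and
Salvy~\cite{BLS17} showed that the coefficient sequences of diagonals are
exactly the multiple binomial sums. According to a conjecture of
Christol~\cite{Chr90}, they include every P-recursive sequence of integers
with at most exponential growth.

Many questions about diagonals can be answered mechanically. Their equality
is decidable~\cite{BLS17}. If the rational function is a quotient of integer
polynomials and its denominator has constant term prime to $p$, then
$(a_n\bmod p^k)$ is produced by a finite automaton~\cite{Fur67,DL87}. Rowland
and Yassawi~\cite{RY15} turned this into a method for proving congruences. It
also determines the valuations $\val(a_n)$ when they are bounded (see
\cite[Section~3]{Str22}).

Unbounded valuations are well understood for hypergeometric series with
rational parameters. Extending work of Christol~\cite{Chr86}, Caruso and
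F\"urnsinn~\cite{CF26} gave algorithms for their valuations on $p$-adic discs,
their Newton polygons and their primes of good reduction. For binomial sums,
on the other hand, exact formulas are obtained one at a time. A well-known
example~\cite{SSZ92} is
\[
\operatorname{val}_3\Bigg(\sum_{k=0}^{n-1}\binom{2k}{k}\Bigg)
=\operatorname{val}_3\Bigg(n^2\binom{2n}{n}\Bigg)\qquad(n\ge1),
\]
and more recent ones appear in~\cite{AASV25}. The same is true of the question
whether a P-recursive sequence ever takes an integer value. Theisinger's
theorem~\cite{The15} answers it negatively for $1+\frac12+\cdots+\frac1n$ with
$n\ge2$, and Kurepa's conjecture~\cite{Kur71} asserts the same for
$\big(0!+1!+\cdots+(n{-}1)!\big)/n$ with $n\ge3$.

\paragraph{Our contributions.}
We show that these questions admit no general algorithm. Fix any prime $p$ and
let $s(n)$ be the sum of the digits of $n$ in base $p$. We prove that each of
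the following problems is undecidable.
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item Given a diagonal with positive integer coefficients $a_n$, is
$\val(a_n)$ even for some $n$? (Theorem~\ref{th:main})
\item Given two such diagonals, is $\val(a_n)=\val(a'_n)$ for all $n$? Can
$\sum_n(a_n/a'_n)x^n$ be reduced modulo $p$? (Theorem~\ref{th:main})
\item Given a diagonal with integer coefficients $u_n$, is $\val(u_n)>s(n)$
for some $n$? (Theorem~\ref{th:threshold})
\item Given a P-recursive sequence of rational numbers, is one of its terms
an integer? The recurrence may be fixed once and for all, so that only the
initial values vary. (Theorem~\ref{th:integer})
\end{enumerate}
We also construct a single G-function for which the set of valuations of the
coefficients is not recursive (Corollary~\ref{cor:G}).

For hypergeometric sequences with rational parameters, problems (2) and (3)
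are solved by \cite[Subsection~2.2]{CF26}, because the class is closed under
quotients and $s(n)$ is the valuation of $(pn)!/n!^p$. Moreover, such a
sequence is a quotient of two binomial sums as soon as it has equally many top
and bottom parameters. Hence the algorithms of~\cite{CF26} cannot be extended
to all quotients of binomial sums. Our results do not settle Christol's
conjecture, nor whether one can decide that \emph{all} the terms of a
P-recursive sequence are integers (see Remark~\ref{rem:open}).

The proof is a reduction from Hilbert's tenth problem. The closest earlier
results we know are those of Allouche and Shallit~\cite{AS92} and of Krenn and
Shallit~\cite{KS22} on $k$-regular sequences. There the unknowns are obtained
by counting digits of the index. Digit counts are not P-recursive, so we have
to extract several independent integers from one index in another way. We
construct a binomial sum in which, for suitable $n$, one term is $p$-adically
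much larger than all the others (Subsection~\ref{ssec:keys}). The position of
this term is determined by the last digits of $n$, and the first digits remain
free to carry an unknown. Nesting such sums gives $p$-adic approximations of
any number of unknowns (Subsection~\ref{ssec:tuples}). A gap argument then
turns approximate solutions into exact ones (Subsection~\ref{ssec:sparse}).

Several auxiliary devices are classical. Binomial coefficients have long been
used to control digits in Diophantine encodings~\cite{JM84}. The form
$x^2+py^2$ is the usual tool for defining $\Z_p$ in $\Q_p$, and gap arguments
are standard for sparse polynomials~\cite{CKS99}.

\section{Codes (the $p$-adic construction)}

The prime $p$ is fixed from now on, and sequences are indexed by $n\ge1$
unless stated otherwise. For $x,y\in\Q$, we write $x\equiv y\pmod{p^k}$ when
$\val(x-y)\ge k$. We shall often use Legendre's formula
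$(p-1)\val(n!)=n-s(n)$ and the equality
\begin{equation}\label{eq:min}
\val(x^2+py^2)=\min\big(2\val(x),\,2\val(y)+1\big).
\end{equation}

\subsection{Binomial sums and definable sets}

Following \cite[Definition~1.1]{BLS17}, the \emph{binomial sums} form the
smallest $\Q$-algebra of sequences in any number of integer indices that
contains the Kronecker sequence, the geometric sequences and $\binom nk$, and
that is closed under affine changes of indices and indefinite summation. By
\cite[Section~3]{BLS17}, a sequence $\N\to\Q$ is a binomial sum if and only if
its generating series is a diagonal. In particular, the coefficients of an
algebraic series of $\Q\ps x$ form a binomial sum~\cite{Fur67}.

Let $\cD$ be the ring of binomial sums $(A_n)_{n\ge1}$ with integer values,
and let $\cD_2$ be the ring of binomial sums $(F(n,k))_{n,k\ge1}$ with integer
values. If $F\in\cD_2$, then $n\mapsto\sum_{k=1}^nF(n,k)$ lies in $\cD$. An
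element of $\cD$ that we shall use throughout is
\[
M_n\coloneqq\frac{(pn)!}{n!^p}=\prod_{i=2}^p\binom{in}{n},
\qquad\text{for which}\qquad \val(M_n)=s(n).
\]

\begin{definition}
A sequence $B\in\cD$ is \emph{admissible} if it never vanishes and
$\val(B_n)=O(n)$. We let $\cF$ be the ring of termwise quotients $A/B$ with
$A\in\cD$ and $B$ admissible. A set of positive integers is \emph{definable}
if it has the form $\{n:\val(V_n)\ge0\}$ with $V\in\cF$.
\end{definition}

The ring $\cF$ contains the rational constants and the sequences $p^{\pm n}$.
Equation~\eqref{eq:min} has two immediate consequences. First, $A^2+pB^2$ is
admissible whenever $A\in\cD$ and $B$ is admissible. Second, the intersection
of the sets defined by $V$ and $V'$ is defined by $V^2+pV'^2$. Thus finite
intersections of definable sets are definable.

\subsection{A hypergeometric kernel}

For $n,k\ge1$, we set
\[
\kappa(n,k)\coloneqq s(n)+s(k-1)-(p-1)\val(n+k).
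\]
Let $r=\val(n+k)$. Since $n+(k-1)\equiv-1\pmod{p^r}$, the digits of $n$ and
$k-1$ add up to $p-1$ in each of the last $r$ positions. Hence
\[
\kappa(n,k)=s\big(\lfloor n/p^r\rfloor\big)
+s\big(\lfloor (k-1)/p^r\rfloor\big)\ge0.
\]
In particular, if $n=p^rw-k$, where $w$ is a positive integer prime to $p$ and
$k\le p^r$, then
\begin{equation}\label{eq:digits}
\kappa(n,k)=s(w-1)\qquad\text{and}\qquad
s(n)=s(w-1)+(p-1)r-s(k-1).
\end{equation}

\begin{lemma}\label{lem:kernel}
There exists $K\in\cD_2$ such that $\val(K(n,k))=\kappa(n,k)$ for all
$n,k\ge1$.
\end{lemma}

\begin{proof}
Put $\alpha=1/p$. We use the partial Vandermonde sum
(compare~\cite{And53})
\[
H(n,k)\coloneqq\sum_{i=0}^n\binom{-\alpha}{i}\binom{\alpha}{n+k-i}
=\frac{k}{n+k}\binom{\alpha}{k}\binom{-\alpha-1}{n}.
\]
The identity is clear for $n=0$. Let $n\ge1$, and subtract from each side its
value at $(n-1,k+1)$. On the left we get $\binom{-\alpha}{n}\binom\alpha k$.
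On the right we get
\[
\frac1{n+k}\binom\alpha k
\left(k\binom{-\alpha-1}{n}+(k-\alpha)\binom{-\alpha-1}{n-1}\right),
\]
and the last factor equals $(k+n)\binom{-\alpha}n$. The identity follows by
induction on $n$.

The series $(1+x)^{\pm\alpha}$ are algebraic with coefficients in $\Z[1/p]$,
so $H$ is a binomial sum with values in $\Z[1/p]$. When $\val(\gamma)=-1$,
Legendre's formula gives $(p-1)\val\binom\gamma i=s(i)-pi$. As
$k\binom\alpha k=\alpha\binom{\alpha-1}{k-1}$, we obtain
\[
(p-1)\val(H(n,k))=\kappa(n,k)-p(n+k)+1.
\]
Therefore $K(n,k)\coloneqq p^{p(n+k)-1}H(n,k)^{p-1}$ has valuation
$\kappa(n,k)\ge0$. It lies in $\Z[1/p]$, so it is an integer.
\end{proof}

\subsection{Codes and their keys}\label{ssec:keys}

We set $b\coloneqq12(p-1)$, and we fix an integer $c_0>b$ such that
$(p-1)\log_p\sigma\le\sigma/2$ for all $\sigma\ge c_0$. Given an integer
$c\ge c_0$, we define
\[
\mu(n,k)\coloneqq K(n,k)^b\,p^{ck},\qquad
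\tau(n,k)\coloneqq\val(\mu(n,k))=b\,\kappa(n,k)+ck,
\]
together with the $\Z$-linear map
\[
\cL:\cD_2\to\cD,\qquad(\cL F)_n\coloneqq\sum_{k=1}^n\mu(n,k)F(n,k).
\]
When $\cL$ is applied to an element of $\cD$, that element is viewed as a
function of $k$.

\begin{definition}
A positive integer $n$ is a \emph{code} (relative to $c$) if there exists
$y\in\{1,\ldots,n\}$ with $\tau(n,y)\le s(n)$. Such an integer $y$ is called a
\emph{key} of $n$.
\end{definition}

\begin{lemma}\label{lem:key}
If $y$ is a key of $n$, then $\tau(n,k)\ge6s(n)$ for all $k\ne y$. In
particular, a code has only one key.
\end{lemma}

\begin{proof}
Write $\sigma=s(n)$, so that $\sigma\ge cy\ge c_0$. If $k>\sigma$, then
$\tau(n,k)\ge ck\ge6\sigma$.

Now let $k\le\sigma$ with $k\ne y$. Then $0<|k-y|<\sigma$, so at least one
index $i\in\{k,y\}$ satisfies
\[
\val(n+i)\le\val(k-y)\le\log_p\sigma.
\]
For this index, $\kappa(n,i)\ge\sigma-(p-1)\log_p\sigma\ge\sigma/2$. Since
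$\kappa(n,y)\le\sigma/b$, we must have $i=k$. Thus
$\tau(n,k)\ge b\sigma/2\ge6\sigma$.
\end{proof}

For every $F\in\cD_2$, we therefore have
\begin{align}
(\cL F)_n&\equiv\mu(n,y)F(n,y)\pmod{p^{6s(n)}}
&&\text{if $n$ is a code with key $y$,}\label{eq:code}\\
\val\big((\cL F)_n\big)&>s(n)
&&\text{if $n$ is not a code.}\label{eq:noncode}
\end{align}
Hence $n$ is a code if and only if $\val((\cL1)_n)\le s(n)$. It follows that
the set of codes is definable, by the sequence
$M^2/\big((\cL1)^2+pM^2\big)$.

\begin{proposition}\label{prop:eval}
Let $F,G\in\cD_2$. There exists $\Phi\in\cF$ such that
\[
\Phi_n\equiv\frac{F(n,y)}{G(n,y)}\pmod{p^{s(n)}}
\]
for every code $n$ whose key $y$ satisfies $\val(G(n,y))\le2s(n)$.
\end{proposition}

\begin{proof}
We take
\[
\Phi\coloneqq\frac{\cL F\cdot\cL G}{(\cL G)^2+pM^{10}},
\]
whose denominator is admissible. Let $n$ be as in the statement, and write
$\sigma=s(n)$, $f=F(n,y)$, $g=G(n,y)$ and $\mu=\mu(n,y)$. Since
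$\val(\mu)\le\sigma$, Equation~\eqref{eq:code} gives
$(\cL F)_n=\mu(f+\varepsilon)$ and $(\cL G)_n=\mu(g+\varepsilon')$, where
$\varepsilon$ and $\varepsilon'$ have valuation at least $5\sigma$. In
particular $\val(g+\varepsilon')=\val(g)\le2\sigma$. The quotient
$\rho=(\cL F)_n/(\cL G)_n$ thus has valuation at least $-2\sigma$, and
\[
\val\Big(\rho-\frac fg\Big)
=\val\Big(\frac{g\varepsilon-f\varepsilon'}{g(g+\varepsilon')}\Big)
\ge5\sigma-4\sigma=\sigma.
\]
Finally $\Phi_n=\rho/(1+\eta)$ with $\eta=pM_n^{10}/(\cL G)_n^2$. From
$\val((\cL G)_n)\le3\sigma$ we get $\val(\eta)>4\sigma$, and so
$\val(\Phi_n-\rho)>2\sigma$.
\end{proof}

\begin{corollary}\label{cor:transport}
Let $\varphi\in\cF$. For every sufficiently large $c$, there exists
$\varphi^\sharp\in\cF$ such that
$\varphi^\sharp_n\equiv\varphi_y\pmod{p^{s(n)}}$ for every code $n$ with
key~$y$.
\end{corollary}

\begin{proof}
Write $\varphi=A/B$ with $B$ admissible, and take $c$ so large that
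$\val(B_k)\le ck$ for all $k$. Since $cy\le s(n)$,
Proposition~\ref{prop:eval} applies to $F(n,k)=A_k$ and $G(n,k)=B_k$ at every
code.
\end{proof}

\subsubsection*{An example}

Take $p=2$, $b=12$ and $c=13$, and consider
\[
n=11\cdot2^{78}-3=\big(1010\,\underbrace{11\cdots1}_{76}\,01\big)_2,
\qquad s(n)=79.
\]
For $k=1,2,3,4$, the values of $\tau(n,k)$ are $949$, $986$, $63$ and $1024$.
So $n$ is a code with key $y=3$, and this single term governs the sum
$(\cL F)_n$. The first digits of $n$ store a second integer, namely
$(n+y)/2^{2cy}=11$. Proposition~\ref{prop:eval} provides elements of $\cF$
whose values at $n$ are congruent to $3$ and to $11$ modulo $2^{79}$.

\subsection{Coding tuples of integers}\label{ssec:tuples}

We now iterate the construction, by letting the key be itself a code. We fix
positive integers $\beta$ and $t_0$ and, for $m\ge0$, we set
\[
\Omega_m\coloneqq\big\{(t,x_1,\ldots,x_m)\in\N^{m+1}:\
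t\ge t_0\text{ and }\beta\,s(x_i)\le s(t)\text{ for all }i\big\}.
\]
The $x_i$ will be the unknowns, and $t$ will be the precision to which they
are known.

\begin{proposition}\label{prop:tuples}
For every $m\ge0$, there exist a definable set $C_m$, a surjection
$\pi_m:C_m\to\Omega_m$ and sequences $E,T,X_1,\ldots,X_m\in\cF$ with the
following property. If $n\in C_m$ and $\pi_m(n)=(t,x_1,\ldots,x_m)$, then
\[
t\le n,\qquad\val(E_n)=-t,\qquad\val(T_n)=s(t),\qquad
X_{i,n}\equiv x_i\pmod{p^t}.
\]
\end{proposition}

\begin{proof}
For $m=0$, we take the set $C_0=\{n\ge t_0\}$, defined by $p^{n-t_0}$, and we
put $\pi_0(n)=n$, $E_n=p^{-n}$ and $T=M$.

Assume that the data are constructed for $m$, and let $V\in\cF$ define $C_m$.
We choose $c\ge c_0$ so that Corollary~\ref{cor:transport} applies to
$V,E,T,X_1,\ldots,X_m$. If $n$ is a code with key $y$, both $2cy$ and
$\kappa(n,y)$ are at most $2s(n)$. Proposition~\ref{prop:eval} therefore gives
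$W,U\in\cF$ such that, at every code,
\[
W_n\equiv w\coloneqq\frac{n+y}{p^{2cy}}
\qquad\text{and}\qquad
U_n\equiv\frac1{K(n,y)}\pmod{p^{s(n)}}.
\]
In particular $\val(U_n)=-\kappa(n,y)$. Let $C_{m+1}$ be the definable set of
codes $n$ satisfying
\[
\text{(a) }\val(V^\sharp_n)\ge0,\qquad
\text{(b) }\val\Big(\frac{W_n-1}{p}\Big)\ge0,\qquad
\text{(c) }\val\big(T^\sharp_nU_n^\beta\big)\ge0.
\]

We interpret these conditions in turn, for a code $n$ with key $y$.
Condition~(a) means that $y\in C_m$. Assume that it holds and write
$\pi_m(y)=(t,x_1,\ldots,x_m)$. Since $s(n)\ge cy>y\ge t\ge s(t)$, we have
\[
\val(E^\sharp_n)=-t,\qquad\val(T^\sharp_n)=s(t),\qquad
X^\sharp_{i,n}\equiv x_i\pmod{p^t}.
\]
Condition~(b) means that $w\equiv1\pmod p$. As $w$ is a positive element of
$\Z[1/p]$, this amounts to $w=1+px$ with $x\in\N$. In that case
Equation~\eqref{eq:digits} gives $\kappa(n,y)=s(x)$, so that condition~(c)
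reads $\beta\,s(x)\le s(t)$. Moreover $(W_n-1)/p\equiv x\pmod{p^t}$, because
$s(n)-1\ge t$.

We can thus set $\pi_{m+1}(n)\coloneqq(t,x_1,\ldots,x_m,x)$. We have
$t\le y\le n$, and the sequences
$E^\sharp,T^\sharp,X_1^\sharp,\ldots,X_m^\sharp$ and $(W-1)/p$ have the
required properties.

It remains to prove that $\pi_{m+1}$ is surjective. Given
$(t,x_1,\ldots,x_m,x)\in\Omega_{m+1}$, we pick $y\in C_m$ above
$(t,x_1,\ldots,x_m)$ and we put
\[
n\coloneqq p^{2cy}(1+px)-y\ \ge\ y.
\]
By Equation~\eqref{eq:digits}, we have $\kappa(n,y)=s(x)\le s(t)\le y$ and
\[
s(n)\ge(2c-1)y\ge(b+c)y\ge\tau(n,y).
\]
So $n$ is a code with key $y$. By the discussion above, it satisfies (a), (b)
and (c), and it is mapped to the given tuple.
\end{proof}

\section{Undecidability}

\subsection{Sparse solutions of congruences}\label{ssec:sparse}

A polynomial may have zeros modulo every power of $p$ and no integer zero.
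The bound on the digit sums in the definition of $\Omega_m$ excludes such
spurious solutions. For $\ux\in\N^m$, we write $\ux\bmod p^\ell$ for the tuple
of least nonnegative residues.

\begin{lemma}\label{lem:gap}
Let $R\in\Z[x_1,\ldots,x_m]$. One can choose $\beta$ and $t_0$ so that the
following holds. If $(t,\ux)\in\Omega_m$ and $R(\ux)\equiv0\pmod{p^t}$, then
$R(\ux\bmod p^\ell)=0$ for some $\ell\in\{1,\ldots,t\}$.
\end{lemma}

\begin{proof}
Let $d\ge2$ be an integer such that $|R(\uz)|<p^{d\ell}$ for all $\ell\ge1$
and all $\uz\in\{0,\ldots,p^\ell-1\}^m$. We choose $\beta$ with
$d^{\,m(p-1)/\beta}\le\sqrt p$, and we set $t_0=pd^2$.

Let $(t,\ux)$ be as in the statement, and let $N=\sum_is(x_i)$. We have
$N\le m(p-1)\log_p(pt)/\beta$, whence
\[
d^{N+1}\le d\sqrt{pt}\le t.
\]
The integers $x_1,\ldots,x_m$ have at most $N$ nonzero digits altogether. So
one of the $N+1$ disjoint intervals $[d^j,d^{j+1})$, $0\le j\le N$, contains
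the position of none of these digits. Write it as $[\ell,d\ell)$ and put
$\uz=\ux\bmod p^\ell$. Then $\uz\equiv\ux\pmod{p^{d\ell}}$ and $d\ell\le t$,
so $p^{d\ell}$ divides $R(\uz)$. By the choice of $d$, this forces
$R(\uz)=0$.
\end{proof}

From now on, we fix a recursively enumerable set $S\subset\N$. The theorem of
Davis, Putnam, Robinson and Matiyasevich~\cite{Mat70,Dav73} states that every
recursively enumerable subset of $\N$ is the set of first coordinates of the
zeros in $\N^m$ of some integer polynomial in $m$ variables.

\begin{proposition}\label{prop:re}
There exist a definable set $C$ and sequences $E,X\in\cF$ such that:
\begin{enumerate}[label=\rm(\roman*),leftmargin=2.2em]
\item for all $n\in C$, we have $\val(X_n)\in S$ and $\val(X_n)<n$;
\item if $n\in C$ and $e\in\N$ satisfy $\val\big(E_n(X_n-p^e)\big)\ge0$, then
$\val(X_n)=e$;
\item for all $e\in S$, there exists $n\in C$ with
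$\val\big(E_n(X_n-p^e)\big)\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be a polynomial attached by the above theorem to the recursively
enumerable set $\{p^e:e\in S\}$. We take $\beta$ and $t_0$ from
Lemma~\ref{lem:gap}, apply Proposition~\ref{prop:tuples}, and set $X=X_1$ and
\[
C\coloneqq\big\{n\in C_m:\
\val\big(E_n\,R(X_{1,n},\ldots,X_{m,n})\big)\ge0\big\}.
\]
An element $n\in C_m$ with $\pi_m(n)=(t,\ux)$ lies in $C$ if and only if
$R(\ux)\equiv0\pmod{p^t}$.

If this holds, Lemma~\ref{lem:gap} gives $\ell\le t$ and $e'\in S$ with
$x_1\bmod p^\ell=p^{e'}$. Then $e'<\ell\le t\le n$, and
$\val(X_n)=\val(x_1)=e'$. This proves (i). The hypothesis of (ii) says that
$X_n\equiv p^e\pmod{p^t}$, and it forces $e=e'$ because $e'<t$.

For (iii), take a zero $\ux\in\N^m$ of $R$ with $x_1=p^e$. Choose $t\ge t_0$
with $s(t)\ge\beta\max_is(x_i)$. Any $n\in C_m$ above $(t,\ux)$ then has the
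required property.
\end{proof}

\subsection{Valuations and reduction modulo $p$}

We write $\cD[q]$ for the ring of polynomials in one variable $q$ with
coefficients in $\cD$. Its elements specialize to elements of $\cD$ at integer
values of $q$.

Let $V\in\cF$ define the set $C$ of Proposition~\ref{prop:re}. Taking a common
denominator, we write
\[
V^2+pE^2(X-q)^2=\frac{A(q)}{B},
\]
with $A\in\cD[q]$ and $B$ admissible. By Equation~\eqref{eq:min} and
Proposition~\ref{prop:re}, we have, for every $e\in\N$,
\begin{equation}\label{eq:compare}
e\in S\quad\Longleftrightarrow\quad
\val\big(A_n(p^e)\big)\ge\val(B_n)\ \text{ for some }n.
\end{equation}

\begin{theorem}\label{th:main}
Let $p$ be a prime and let $S\subset\N$ be recursively enumerable. There exist
$a,a'\in\cD[q]$, whose specializations have positive terms, such that the
following assertions are equivalent for every $e\in\N$ and $q=p^e$:
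\begin{enumerate}[label=\rm(\roman*),leftmargin=2.2em]
\item $e\in S$;
\item $\val(a_n)$ is even for some $n$;
\item $\val(a_n)\ne\val(a'_n)$ for some $n$;
\item the series $\sum_{n\ge1}(a_n/a'_n)\,x^n$ cannot be reduced modulo $p$.
\end{enumerate}
Consequently, properties {\rm(ii)}, {\rm(iii)} and {\rm(iv)} are undecidable
for diagonals with positive integer coefficients.
\end{theorem}

\begin{proof}
Take $a=B^2+pA^2$ and $a'=p^2B^2+pA^2$. If $\val(A_n)\ge\val(B_n)$, then
$\val(a_n)=2\val(B_n)$ is even and is smaller than $\val(a'_n)$. Otherwise
$\val(a_n)=\val(a'_n)=2\val(A_n)+1$. The equivalences thus follow
from~\eqref{eq:compare}.

For the last assertion, choose $S$ nonrecursive. The finitely many
coefficients of $a$ and $a'$ with respect to $q$ are diagonals of fixed
rational functions. Using substitutions $x_d\mapsto x_dx_{d+1}$, we may assume
that these have the same number of variables. Hence one can compute from $e$
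rational functions with diagonals $a(p^e)$ and $a'(p^e)$. Expressions as
binomial sums are computable from $e$ as well.
\end{proof}

In particular, no algorithm computes $\min_n\val(a_n/a'_n)$ for all pairs of
diagonals, although in our examples this minimum always lies in
$\{-2,-1,0\}$.

\subsection{Integer terms of P-recursive sequences}

The quotients considered so far need not be P-recursive. To return to D-finite
series, we replace $\val(B_n)$ in~\eqref{eq:compare} by $s(n)$, which is the
valuation of a hypergeometric term. This takes one more layer of codes and a
small modification of $M$.

\begin{lemma}\label{lem:parity}
There exists $M'\in\cD$ such that $\val(M'_n)=s(n)-1$ when $s(n)$ is odd, and
$M'_n\equiv p^{s(n)}\pmod{p^{s(n)+1}}$ when $s(n)$ is even.
\end{lemma}

\begin{proof}
We first construct $\Theta\in\cD$ such that $p$ divides $\Theta_n$ exactly
when $s(n)$ is even. If $p$ is odd, then $s(n)\equiv n\pmod2$, and we take
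$\Theta_n=\frac12(1-(-1)^n)$. If $p=2$, we take the coefficients of the unique
solution $\theta\in x\Z\ps x$ of
\[
(1+x)^3\theta^2+(1+x)^2\theta+x=0.
\]
Modulo $2$, this equation has a unique solution without constant term. That
solution is the Thue--Morse series $\sum_ns(n)x^n$, as one sees from
$s(2n)=s(n)$ and $s(2n+1)=s(n)+1$.

By Wilson's theorem, $(pn)!/(p^nn!)\equiv(-1)^n\pmod p$. By the theorems of
Legendre and Fermat, $n!^{p-1}/p^{n-s(n)}\equiv1\pmod p$. Hence
$M_n/p^{s(n)}\equiv(-1)^n\pmod p$, and this is $1$ modulo $p$ when $s(n)$ is
even. Since $p$ divides $M_n$ for all $n\ge1$, the sequence
$M'\coloneqq M+\Theta^2M/p$ lies in $\cD$, and it has the stated properties.
\end{proof}

We now fix an \emph{even} integer $c\ge c_0$, to which codes and the map $\cL$
refer, and we set $J\coloneqq2(p-1)$.

\begin{proposition}\label{prop:threshold}
Let $A,B\in\cD$ with $B$ admissible, and let
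$u\coloneqq M'-\cL(B^J+pA^J)\in\cD$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=2.2em]
\item If $\val(u_n)>s(n)$, then $n$ is a code, and its key $y$ satisfies
\[
\val(A_y)\ge\val(B_y)\qquad\text{and}\qquad
\tau(n,y)+J\val(B_y)=\val(M'_n).
\]
\item If $\val(A_y)\ge\val(B_y)$, then $y$ is the key of infinitely many codes
$n$ such that $s(n)$ is even and $\val(u_n)>s(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $D=B^J+pA^J$. The valuation of $D_y$ is even if and only if
$\val(A_y)\ge\val(B_y)$, and it then equals $J\val(B_y)$.

(i) The valuation of $M'_n$ is even and at most $s(n)$. If $\val(u_n)>s(n)$,
it is also the valuation of $(\cL D)_n$. By \eqref{eq:noncode} and
\eqref{eq:code}, the integer $n$ is a code and
$\tau(n,y)+\val(D_y)=\val(M'_n)$. Since $b$ and $c$ are even, so is
$\tau(n,y)$. Hence $\val(D_y)$ is even, which gives both claims.

(ii) Let $h=cy+J\val(B_y)+s(y-1)$. For a positive integer
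$j\equiv h\pmod{p-1}$, the number
\[
r=\frac{(b-1)j+h}{p-1}
\]
is an integer, because $p-1$ divides $b$. We take $j$ so large that
$p^r\ge2y$, and we put
\[
n\coloneqq p^r(1+p+\cdots+p^j)-y\ \ge\ y.
\]
Equation~\eqref{eq:digits} gives $\kappa(n,y)=j$ and
\[
s(n)=j+(p-1)r-s(y-1)=\tau(n,y)+J\val(B_y).
\]
Thus $n$ is a code with key $y$, and $s(n)$ is even. The exponents $b$ and $J$
are multiples of $p-1$, so Fermat's theorem gives
\[
\mu(n,y)D_y\equiv p^{s(n)}\pmod{p^{s(n)+1}}.
\]
Together with \eqref{eq:code} and Lemma~\ref{lem:parity}, this yields
$\val(u_n)>s(n)$. There are infinitely many choices of $j$, hence of $n$.
\end{proof}

\begin{theorem}\label{th:threshold}
Let $p$ be a prime and let $S\subset\N$ be recursively enumerable. There
exists $u\in\cD[q]$ such that the inequality
\[
\val\big(u_n(p^e)\big)>s(n)
\]
holds for infinitely many $n$ if $e\in S$, and for no $n$ if $e\notin S$. In
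particular, it is undecidable whether a diagonal with integer coefficients
$u_n$ satisfies $\val(u_n)>s(n)$ for some $n\ge1$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:threshold} to the sequences $A(p^e)$ and $B$
of~\eqref{eq:compare}. Since $\cL$ is linear, the resulting sequence is the
value at $q=p^e$ of a fixed element of $\cD[q]$.
\end{proof}

\begin{theorem}\label{th:integer}
There exist $P_0,\ldots,P_d\in\Z[n]$, with $P_d$ having no root in $\N$, such
that the following problem is undecidable: given $z_0,\ldots,z_{d-1}\in\Q$,
does the sequence defined by
\[
P_d(n)\,z_{n+d}+\cdots+P_1(n)\,z_{n+1}+P_0(n)\,z_n=0\qquad(n\ge0)
\]
contain an integer?
\end{theorem}

\begin{proof}
Choose $S$ nonrecursive, let $u$ be given by Theorem~\ref{th:threshold}, and
set
\[
w_n(q)\coloneqq u_n(q)\,\frac{n!^{\,p-1}}{p^{n+1}}.
\]
For $q=p^e$, this number lies in $\Z[1/p]$ and has valuation
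$\val(u_n(q))-s(n)-1$. So $w(p^e)$ has infinitely many integer terms if
$e\in S$, and none otherwise.

The coefficients of $w$ with respect to $q$ are finitely many P-recursive
sequences. They satisfy a common nonzero recurrence with coefficients in
$\Z[n]$, and so does $w(q)$ for every $q$. Choose $n_0\ge1$ such that, for
$n\ge n_0$, this recurrence holds and its leading coefficient does not vanish.
Then $z_n=w_{n+n_0}(p^e)$ satisfies a recurrence of the stated form that does
not depend on $e$. Its initial values are computable from $e$, and it contains
an integer if and only if $e\in S$.
\end{proof}

The parameter $e$ can also be absorbed into a single series. Recall that a
\emph{G-function} in $\Q\ps x$ is a D-finite series for which the $n$-th
coefficient and the common denominator of the first $n$ coefficients grow at
most exponentially. Diagonals and the hypergeometric series $\sum_nx^n/M_n$
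are G-functions, and G-functions are closed under termwise
products~\cite{And89}.

\begin{corollary}\label{cor:G}
For every recursively enumerable set $S\subset\N$, there is a G-function
$\sum_{n\ge1}g_nx^n$ such that
\[
S=\{e\in\N:\ \val(g_n)=4e\text{ for some }n\}.
\]
In particular, the set of valuations of the coefficients of a G-function need
not be recursive.
\end{corollary}

\begin{proof}
Let $C$ and $X$ be as in Proposition~\ref{prop:re}, so that
$\{\val(X_y):y\in C\}=S$. Let $V\in\cF$ define $C$, and write $V=A/B$ and
$X=A'/B$ with a common admissible denominator. Let $u$ be the sequence
attached to this pair $(A,B)$ by Proposition~\ref{prop:threshold}. We set
\[
f\coloneqq\frac{\cL(A'^2B^{J-2})}{M}
\qquad\text{and}\qquad
g\coloneqq f^2\cdot\Big(1+\frac{u^2}{pM^2}\Big).
\]
Since $pM^4g\in\cD$, the generating series of $g$ is a G-function.

If $\val(u_n)\le s(n)$, the second factor of $g_n$ has odd valuation, and so
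$\val(g_n)$ is odd or infinite.

If $\val(u_n)>s(n)$, that factor is a unit, and $n$ is a code with key
$y\in C$. By Proposition~\ref{prop:threshold}(i), the term of index $y$ in the
numerator of $f_n$ has valuation $\val(M'_n)+2\val(X_y)$. This is less than
$6s(n)$, because $\val(X_y)<y\le s(n)$. By~\eqref{eq:code}, we get
$\val(g_n)=4\val(X_y)$ if $s(n)$ is even, and $\val(g_n)=4\val(X_y)-2$ if
$s(n)$ is odd. By Proposition~\ref{prop:threshold}(ii), the first case occurs
for every $y\in C$.
\end{proof}

\begin{remark}\label{rem:open}
Theorem~\ref{th:integer} concerns the existence of one integral term. Our
method does not reach the question whether all terms are integral, nor the
question whether a D-finite series can be reduced modulo a given prime. Two
elementary observations show what algorithms for good reduction would have to
do. Let $(z_n)$ be a P-recursive sequence of integers.

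First, the numbers $\frac1n\sum_{k\le n}z_kp^k$ are all $p$-integral if and
only if $\sum_kz_kp^k=0$ in $\Q_p$. Deciding good reduction at $p$ therefore
includes a zero test for $p$-adic values of D-finite series.

Second, $n$ divides $(n-1)!$ when $n\ne4$ is not prime. So the series with
coefficients $z_n\cdot\big((n-1)!/n\big)^k$ has good reduction at an odd prime
$\ell$ if and only if $\ell^k$ divides $z_\ell$. For $z_n=2^{n-1}-1$ and
$k=2$, these primes are the Wieferich primes.
\end{remark}

\end{document}
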